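\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Lamm--Rivi\`ere system via Kato's inequality]{The Lamm--Rivi\`ere system: $L^p$ regularity via Kato's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the optimal third order and H\"older estimates of Guo, Xiang and Zheng for the four dimensional system
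$$\De^{2}u=\De(V\cdot\na u)+\dv(w\na u)+(\na\om+F)\cdot\na u+f,\qquad f\in L^p.$$
The proof needs no gauge transformation, no conservation law and no decay estimate. The antisymmetry of $\om$ removes the only troublesome term from Kato's inequality. What remains is a scalar inequality for $|\na u|$, which is solved by a geometric series. We also show that the accompanying $W^{4,p}$ estimate requires a hypothesis on $\om$, and we prove it under that hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Rivi\`ere \cite{R07} discovered that the regularity of two dimensional conformally invariant variational problems rests on a linear fact: if $\Omega\in L^2$ is antisymmetric, then $W^{1,2}$ solutions of $-\De u=\Omega\cdot\na u$ are continuous. Sharp and Topping \cite{ST} added a term $f\in L^p$ to this system and found the optimal Sobolev estimates. Such terms arise in heat flows and in Palais--Smale sequences.

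For biharmonic mappings in dimension four, the corresponding linear model was found by Lamm and Rivi\`ere \cite{LR}. With an inhomogeneous term it reads
\begin{equation}\label{eq:LR}
\De^{2}u=\De(V\cdot\na u)+\dv(w\na u)+(\na\om+F)\cdot\na u+f\qquad\text{in }B_{10}\subset\R^4,
\end{equation}
where $\om$ is antisymmetric. They proved continuity for $f=0$ by means of a conservation law. Its construction requires an Uhlenbeck gauge, followed by the solution of an auxiliary fourth order system. Guo and Xiang obtained H\"older continuity, first from the conservation law \cite{GX20} and then from the gauge alone \cite{GX21}.

The optimal $L^p$ theory for \eqref{eq:LR} is due to Guo, Xiang and Zheng \cite{GXZ}. Starting from the conservation law, they prove a sharp decay estimate, approach the optimal exponent by repeated use of Adams' inequality in Morrey spaces, and reach it through bounds that are uniform in the exponent. The theory has since been extended to systems of any even order \cite{GXZ22}, to higher dimensions \cite{GWX} and to Morrey data \cite{GQ,XZ}. All the proofs that we know depend on a gauge construction.

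Our purpose is to derive the main theorems of \cite{GXZ} directly from the equation, using only classical facts about the Laplacian and about Sobolev and Lorentz spaces. No earlier result on \eqref{eq:LR} is assumed. In particular, the case $f=0$ gives a new proof of the continuity theorem of \cite{LR}.

\subsection{Main results}

Write $M_m$ for the real $m\times m$ matrices and $so_m$ for the antisymmetric ones. Throughout the paper,
\begin{equation}\label{eq:coeff}
\begin{aligned}
&V\in W^{1,2}(B_{10},M_m\otimes\R^4), && w\in L^2(B_{10},M_m),\\
&\om\in L^2(B_{10},so_m), && F\in L^{4/3,1}(B_{10},M_m\otimes\R^4).
\end{aligned}
\end{equation}
A weak solution is a map $u\in W^{2,2}(B_{10},\R^m)$ that satisfies \eqref{eq:LR} in the sense of distributions, where, as usual,
\begin{equation}\label{eq:product}
\na\om\cdot\na u=\dv(\om\na u)-\om\De u.
\end{equation}
The quantitative statements involve the smallness condition
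\begin{equation}\label{eq:small}
\|V\|_{W^{1,2}(B_{10})}+\|w\|_{L^2(B_{10})}+\|\om\|_{L^2(B_{10})}+\|F\|_{L^{4/3,1}(B_{10})}<\ep.
\end{equation}

\begin{theorem}[H\"older continuity]\label{thm:holder}
Suppose that $1<p<4/3$, $f\in L^p(B_{10})$, and $u$ is a weak solution of \eqref{eq:LR}. Then $u\in C^{0,\alpha}_{\loc}(B_{10})$ for $\alpha=4(1-1/p)$. If \eqref{eq:small} holds for a suitable $\ep=\ep(p)>0$, then for $0<r<1$, with $C=C(p,m)$,
\begin{equation}\label{eq:decay}
\begin{aligned}
&\|\na u\|_{L^{4,2}(B_r)}+\|\De u\|_{L^2(B_r)}\\
&\qquad\le Cr^{\alpha}\left(\|\na u\|_{L^{4,2}(B_1)}+\|\De u\|_{L^2(B_1)}+\|f\|_{L^p(B_1)}\right).
\end{aligned}
\end{equation}
\end{theorem}

In \cite{GXZ} this is the first step towards the following theorem. Here it will be a corollary.

\begin{theorem}[Local $L^p$ estimates]\label{thm:main}
Let $p$, $f$ and $u$ be as in Theorem \ref{thm:holder}.

{\rm(i)} We have $u\in W^{3,\frac{4p}{4-p}}_{\loc}(B_{10})$. If \eqref{eq:small} holds for a suitable $\ep=\ep(p)>0$, then, with $C=C(p,m)$,
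\begin{equation}\label{eq:W3}
\|u\|_{W^{3,\frac{4p}{4-p}}(B_{1/2})}\le C\left(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\right).
\end{equation}

{\rm(ii)} If moreover $V\in W^{2,4/3}(B_{10})$ and $w+\om\in W^{1,4/3}(B_{10})$, then $u\in W^{4,p}_{\loc}(B_{10})$. Under \eqref{eq:small},
\begin{equation}\label{eq:W4}
\|u\|_{W^{4,p}(B_{1/2})}\le C(1+H)\left(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\right),
\end{equation}
where $H=\|\na^2V\|_{L^{4/3}(B_1)}+\|\na(w+\om)\|_{L^{4/3}(B_1)}$.
\end{theorem}

\begin{remark}\label{rmk:compare}
These are Theorems 1.1 and 1.2 of \cite{GXZ} (we refer to the arXiv version), with the small gain that $\ep$ does not depend on $m$. We depart from the wording there in two places, and both changes are necessary.

(a) The fourth order assertion is stated in \cite{GXZ} with $w\in W^{1,4/3}$ instead of $w+\om\in W^{1,4/3}$, and without the factor $1+H$. In that form it is false; see Example \ref{ex:W4}. Part (ii) applies as soon as $\om\in W^{1,4/3}$ is added to the hypotheses of \cite{GXZ}.

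(b) For \eqref{eq:decay}, condition \eqref{eq:small} is imposed in \cite{GXZ} at the start of the proof rather than in the statement. It cannot be dropped; see Remark \ref{rmk:small}.

We do not treat the separate results of \cite{GXZ} on $f\in L\log L$.
\end{remark}

\subsection{Strategy of the proof}

By \eqref{eq:product}, the system is a Schr\"odinger system for $\De u$:
\begin{equation}\label{eq:schr}
(\De+\om)\De u=\De(V\cdot\na u)+\dv(E\na u)+F\cdot\na u+f,\qquad E=w+\om.
\end{equation}
If $\na u$ is measured in $L^{4,\infty}$, the first three terms on the right are small perturbations. The term $\om\De u$ is not, because $L^2\cdot L^{2,\infty}\not\subset L^1$. We proceed in three steps.
\begin{enumerate}
\item Since $y\cdot\om y=0$, Kato's inequality gives $-\De|y|\le|(\De+\om)y|$. So the inverse of $\De+\om$ is dominated pointwise by the Newtonian potential. This is the only use of antisymmetry.
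\item For a cut-off function $\eta$, it follows that $U=\eta|\na u|$ satisfies $U\le TU+G$. Here $G\in L^{4p/(4-3p)}$, and $T$ is a positive operator with small norm on both $L^{4,\infty}$ and $L^{4p/(4-3p)}$. Hence $U\le\sum_jT^jG$, which gives the optimal exponent at once.
\item The Calder\'on--Zygmund inequality gives the higher derivatives, and a covering argument produces the $L^1$ norm in \eqref{eq:W3}.
\end{enumerate}

The ingredients have the following sources. The inequality in the first step is Kato's \cite{Kato}, and its use for complex potentials (the imaginary part corresponds to $so_2$) is classical \cite{BK}. The closest precedent in the present circle of problems is Rivi\`ere's work \cite{R11} on $-\De v=\Omega v$, where the maximum principle bounds the matrix that defines a conservation law. The Lorentz exponents that go with $\na u\in L^{4,\infty}$ appear, after a gauge transformation, in \cite[Section 3]{GX21}. Gaining integrability from a contraction on two spaces is known as regularity lifting \cite{CL}; see \cite[Section 7]{GMPR} for a version with pointwise inequalities. An argument of this type was applied to the conservation law in \cite[Lemma 3.1]{LR}. The covering argument is Simon's \cite{Simon}, and it is also used in \cite{ST,GXZ}. Our contribution is the observation that Kato's inequality, applied to \eqref{eq:schr}, replaces the gauge and the conservation law altogether.

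Section \ref{sec:prelim} lists the classical tools, and Section \ref{sec:kato} contains the pointwise estimate. Third order regularity is proved in Section \ref{sec:higher}, and the theorems are deduced in Section \ref{sec:local}. We write $A\lesssim B$ if $A\le C(p,m)B$, and $|\cdot|$ always denotes the Euclidean norm.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

Fix $p\in(1,4/3)$ and define $p_j$ by $1/p_j=1/p-j/4$. Thus
\[
\tfrac43<p_1=\tfrac{4p}{4-p}<2<p_2<4<p_3<\infty.
\]

\subsection{Function spaces}

We use the following properties of the Lorentz spaces $L^{r,s}$, $1<r<\infty$, $1\le s\le\infty$; see \cite{ONeil,Tartar}. They increase with $s$, and $L^{r,r}=L^r$. H\"older's inequality
\[
\|gh\|_{L^{r,s}}\le C\|g\|_{L^{r_1,s_1}}\|h\|_{L^{r_2,s_2}},\qquad \tfrac1r=\tfrac1{r_1}+\tfrac1{r_2},\quad\tfrac1s=\tfrac1{s_1}+\tfrac1{s_2},
\]
holds in this range, and also for $r=s=1$ with $L^1$ on the left. On a ball in $\R^4$, the space $W^{1,2}$ embeds into $L^{4,2}$.

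We also use Ehrling's lemma: if $Y_0\subset Y_1$ compactly and $Y_1\subset Y_2$ continuously, then $\|g\|_{Y_1}\le\delta\|g\|_{Y_0}+C_\delta\|g\|_{Y_2}$ for every $\delta>0$.

\subsection{Riesz potentials}

For $0<\beta<4$, let $I_\beta$ be convolution on $\R^4$ with $c_\beta|x|^{\beta-4}$, with the usual normalization. Then $-\De I_2g=g$, $I_1I_2=I_3$, and $|\na I_2g|\le CI_1|g|$ with an absolute constant $C$. Every compactly supported distribution $g$ equals $-I_2\De g$. The maps
\[
I_\beta\colon L^{r,s}\to L^{\frac{4r}{4-\beta r},s}\quad(1<r<4/\beta),\qquad I_\beta\colon L^1\to L^{\frac4{4-\beta},\infty}
\]
are bounded \cite{ONeil,Stein}. Consequently, for each of the two choices
\begin{equation}\label{eq:scales}
(X_0,X_1,X_2,X_3)=(L^p,L^{p_1},L^{p_2},L^{p_3})\quad\text{or}\quad(L^1,L^{4/3,2},L^2,L^{4,\infty}),
\end{equation}
we have bounded operators and bounded products
\begin{gather}
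I_1\colon X_1\to X_2,\qquad I_1\colon X_2\to X_3,\qquad I_3\colon X_0\to X_3,\qquad L^2\cdot X_2\subset X_0,\label{eq:up}\\
L^{4,2}\cdot X_3\subset X_2,\qquad L^2\cdot X_3\subset X_1,\qquad L^{4/3,1}\cdot X_3\subset X_0.\label{eq:down}
\end{gather}

For $1<r<\infty$ and compactly supported $g$, the Calder\'on--Zygmund inequality states that $\|\na^2I_2g\|_{L^r}\le C\|g\|_{L^r}$. Its interior form, for balls $B'\Subset B$, is
\begin{equation}\label{eq:interior}
\|g\|_{W^{k+2,r}(B')}\le C\left(\|\De g\|_{W^{k,r}(B)}+\|g\|_{L^r(B)}\right),
\end{equation}
valid whenever the right side is finite; see \cite[Chapter 9]{GT}.

\subsection{Scaling invariance}\label{sec:scaling}

For a ball $B=B_R(x_0)\subset B_{10}$ put
\[
\kappa(B)=\|V\|_{L^{4,2}(B)}+\|\na V\|_{L^2(B)}+\|w\|_{L^2(B)}+\|\om\|_{L^2(B)}+\|F\|_{L^{4/3,1}(B)}.
\]
All indices are finite, so $\kappa(B_R(x_0))\to0$ as $R\to0$. The embedding $W^{1,2}\subset L^{4,2}$, applied to $|V|$, shows that \eqref{eq:small} implies $\kappa(B_1)\le C\ep$ with an absolute constant $C$.

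The map $\tilde u(x)=u(x_0+Rx)$ solves the system in $B_1$ with data $RV$, $R^2w$, $R^2\om$, $R^3F$ and $\tilde f=R^4f$, all evaluated at $x_0+Rx$. The new value of $\kappa(B_1)$ is the old value of $\kappa(B)$. Moreover $\|\na^2\tilde u\|_{L^2(B_1)}=\|\na^2u\|_{L^2(B)}$ and
\[
\|\tilde u\|_{L^1(B_1)}=R^{-4}\|u\|_{L^1(B)},\qquad\|\tilde f\|_{L^p(B_1)}=R^{\alpha}\|f\|_{L^p(B)}.
\]

\section{A pointwise estimate via Kato's inequality}\label{sec:kato}

The following lemma takes the place of the conservation law. It requires no smallness.

\begin{lemma}\label{lem:kato}
Let $\om\in L^2(\R^4,so_m)$. Suppose that $\varphi,a\in L^2(\R^4,\R^m)$, $b\in L^{4/3}(\R^4,\R^m\otimes\R^4)$ and $c\in L^1(\R^4,\R^m)$ satisfy
\[
\De\varphi+\om\varphi=\De a+\dv b+c\qquad\text{in }\R^4.
\]
Put $Z=|a|+I_1|b|$. Then, with an absolute constant $C$,
\begin{equation}\label{eq:pointwise}
|\varphi|\le C\big(Z+I_2(|\om|Z+|c|)\big)\qquad\text{a.e.}
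\end{equation}
\end{lemma}

\begin{proof}
Let $z=a-\dv I_2b$. Then $\De z=\De a+\dv b$ and $|z|\le CZ\in L^2$. Hence $y=\varphi-z$ belongs to $L^2$ and solves
\[
\De y+\om y=h,\qquad h=c-\om z\in L^1.
\]
In particular $\De y\in L^1$. It suffices to prove that $|y|\le I_2|h|$.

For $\delta>0$, the function $\Phi(\xi)=(|\xi|^2+\delta^2)^{1/2}$ is smooth and convex on $\R^m$, and $|\na\Phi|\le1$. By convexity, the mollifications $y_k$ of $y$ satisfy $\De(\Phi(y_k))\ge\na\Phi(y_k)\cdot\De y_k$. Now $y_k\to y$ in $L^2$ and a.e., while $\De y_k\to\De y$ in $L^1$. So, in the sense of distributions,
\[
\De(\Phi(y))\ge\frac{y\cdot\De y}{\Phi(y)}=\frac{y\cdot h}{\Phi(y)}\ge-|h|,
\]
where the equality holds because $y\cdot\om y=0$. Letting $\delta\to0$, we see that $|y|-I_2|h|$ is subharmonic. By the mean value inequality, for a.e.\ $x$ and all $R>0$,
\[
(|y|-I_2|h|)(x)\le\frac1{|B_R|}\int_{B_R(x)}|y|\le|B_R|^{-1/2}\|y\|_{L^2}.
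\]
Let $R\to\infty$.
\end{proof}

\section{Higher order regularity}\label{sec:higher}

\begin{proposition}\label{prop:W3}
There is $\ep_0=\ep_0(p)\in(0,1]$ with the following property. If $u\in W^{2,2}(B_1)$ solves \eqref{eq:LR} in $B_1$, with $f\in L^p(B_1)$ and $\kappa(B_1)\le\ep_0$, then $u\in W^{3,p_1}(B_{1/2})$ and
\[
\|u\|_{W^{3,p_1}(B_{1/2})}\lesssim M:=\|u\|_{W^{2,2}(B_{3/4})}+\|f\|_{L^p(B_1)}.
\]
\end{proposition}

\begin{proof}
1. \emph{Localization.} Fix $\eta\in C_0^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{2/3}$. Set the coefficients equal to zero outside $B_1$. Norms without a domain are taken over $\R^4$. Put
\[
v=\De u-V\cdot\na u,\qquad\varphi=\De(\eta u).
\]
By \eqref{eq:schr}, $\De v=\dv(E\na u)-\om\De u+F\cdot\na u+f$ in $B_1$. Inserting this into $\De(\eta v)=\eta\De v+2\dv(v\na\eta)-v\De\eta$, we obtain
\begin{equation}\label{eq:localized}
\varphi=\eta v+a,\qquad\De(\eta v)+\om\varphi=\dv b+c\qquad\text{in }\R^4,
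\end{equation}
where
\[
\begin{aligned}
a&=\eta V\cdot\na u+a_0, &\qquad a_0&=2\na\eta\cdot\na u+u\De\eta,\\
b&=\eta E\na u+b_0, & b_0&=2v\na\eta,\\
c&=\eta F\cdot\na u+c_0, & c_0&=\eta f+\om a_0-E\na u\cdot\na\eta-v\De\eta.
\end{aligned}
\]
On $B_{3/4}$, Sobolev's inequality bounds $\|u\|_{L^{p_3}}$ and $\|\na u\|_{L^4}$, and hence $\|v\|_{L^2}$, by $CM$. Therefore $\|a_0\|_{L^4}+\|b_0\|_{L^2}+\|c_0-\eta f\|_{L^{4/3}}\lesssim M$. These functions are supported in $B_1$, and $p_2<4$, $p_1<2$, $p<4/3$. Thus
\begin{equation}\label{eq:errors}
\|a_0\|_{L^{p_2}}+\|b_0\|_{L^{p_1}}+\|c_0\|_{L^p}\lesssim M.
\end{equation}
Also $a\in L^2$, $b\in L^{4/3}$ and $c\in L^1$. By \eqref{eq:localized}, Lemma \ref{lem:kato} applies to $\varphi$.

\smallskip
2. \emph{The gradient.} For arbitrary scalar or vector functions $a,b,c$ define
\[
P(a,b,c)=I_1Z+I_3(|\om|Z+|c|),\qquad Z=|a|+I_1|b|.
\]
This expression is additive and monotone in the triple $(|a|,|b|,|c|)$. Since $\|\om\|_{L^2}\le1$, \eqref{eq:up} gives, for both choices in \eqref{eq:scales},
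\begin{equation}\label{eq:P}
\|P(a,b,c)\|_{X_3}\le C(p)\left(\|a\|_{X_2}+\|b\|_{X_1}+\|c\|_{X_0}\right).
\end{equation}

Return to the functions of Step 1. From $\eta u=-I_2\varphi$ and \eqref{eq:pointwise} we get $|\na(\eta u)|\le CI_1|\varphi|\le C_1P(a,b,c)$, with $C_1$ absolute. Hence $U=\eta|\na u|$ satisfies
\begin{equation}\label{eq:key}
U\le TU+G,
\end{equation}
where, for functions $g\ge0$,
\[
Tg=C_1P(|V|g,|E|g,|F|g),\qquad G=C_1P(a_0,b_0,c_0)+|u||\na\eta|.
\]
By \eqref{eq:P} and \eqref{eq:errors}, $\|G\|_{L^{p_3}}\lesssim M$. By \eqref{eq:P} and \eqref{eq:down}, $\|Tg\|_{X_3}\le C(p)\kappa(B_1)\|g\|_{X_3}$. We can therefore fix $\ep_0(p)$ so that
\[
\|Tg\|_{L^{4,\infty}}\le\tfrac12\|g\|_{L^{4,\infty}}\qquad\text{and}\qquad\|Tg\|_{L^{p_3}}\le\tfrac12\|g\|_{L^{p_3}}.
\]
As $T$ is additive and monotone, \eqref{eq:key} implies $U\le T^nU+\sum_{j=0}^{n-1}T^jG$ for all $n$. Since $U\in L^4\subset L^{4,\infty}$, the functions $T^nU$ tend to zero in $L^{4,\infty}$, and so a.e.\ along a subsequence. Thus $U\le\sum_{j\ge0}T^jG$, and
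\begin{equation}\label{eq:gradient}
\|\eta\na u\|_{L^{p_3}}\le2\|G\|_{L^{p_3}}\lesssim M.
\end{equation}

\smallskip
3. \emph{Second and third derivatives.} By \eqref{eq:gradient}, \eqref{eq:down} and \eqref{eq:errors},
\[
\|a\|_{L^{p_2}}+\|b\|_{L^{p_1}}+\|c\|_{L^p}\lesssim M.
\]
Then \eqref{eq:pointwise}, \eqref{eq:up} and the boundedness of $I_2\colon L^p\to L^{p_2}$ give $\|\varphi\|_{L^{p_2}}\lesssim M$. It follows that $\|\om\varphi\|_{L^p}\lesssim M$ and, by the Calder\'on--Zygmund inequality, $\|\na^2(\eta u)\|_{L^{p_2}}\lesssim M$. Next, \eqref{eq:localized} shows that $\eta v=-\dv I_2b-I_2(c-\om\varphi)$, so
\[
\|\na(\eta v)\|_{L^{p_1}}\lesssim\|b\|_{L^{p_1}}+\|c-\om\varphi\|_{L^p}\lesssim M.
\]
Finally $\De u=v+V\cdot\na u$. Taking all norms over $B_{2/3}$, where $\eta=1$, we find
\[
\|\na\De u\|_{L^{p_1}}\le\|\na v\|_{L^{p_1}}+\|\na V\|_{L^2}\|\na u\|_{L^{p_3}}+\|V\|_{L^4}\|\na^2u\|_{L^{p_2}}\lesssim M.
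\]
Now apply \eqref{eq:interior} with $k=1$ and $r=p_1<2$.
\end{proof}

\section{Optimal local estimates}\label{sec:local}

\subsection{The third order estimate and H\"older continuity}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Every point of $B_{10}$ is the centre of a ball $B$ with $\kappa(B)\le\ep_0$. So Proposition \ref{prop:W3} and scaling give $u\in W^{3,p_1}_{\loc}(B_{10})$.

We prove \eqref{eq:W3} assuming only that $\kappa(B_1)\le\ep_0$. This follows from \eqref{eq:small} if $\ep=\ep(p)$ is small. Put $\Lambda=\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}$. Ehrling's lemma for $W^{2,2}\subset W^{1,2}\subset L^1$ turns Proposition \ref{prop:W3} into
\begin{equation}\label{eq:almost}
\|u\|_{W^{3,p_1}(B_{1/2})}\lesssim\|\na^2u\|_{L^2(B_{3/4})}+\Lambda.
\end{equation}
Since $p_1>4/3$, the embedding $W^{3,p_1}(B_{1/2})\subset W^{2,2}(B_{1/2})$ is compact. Ehrling's lemma and \eqref{eq:almost} therefore give, for every $\delta>0$,
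\[
\|\na^2u\|_{L^2(B_{1/2})}\le\delta\|\na^2u\|_{L^2(B_1)}+C_\delta\Lambda.
\]
The same argument applies to the rescaling of $u$ from any ball $B_R(x)\subset B_1$, so
\begin{equation}\label{eq:absorb}
\|\na^2u\|_{L^2(B_{R/2}(x))}\le\delta\|\na^2u\|_{L^2(B_R(x))}+C_\delta R^{-4}\Lambda.
\end{equation}

Call $B_R(x)$ admissible if $B_{2R}(x)\subset B_1$, and let $Q<\infty$ be the supremum of $R^4\|\na^2u\|_{L^2(B_R(x))}$ over admissible balls. An admissible ball $B_R(x)$ is covered by $N$ balls $B_{R/4}(x_i)$ with $x_i\in B_R(x)$, where $N$ is an absolute constant. Each $B_{R/2}(x_i)$ is again admissible. Applying \eqref{eq:absorb} to these balls and summing, we obtain
\[
Q\le16N(\delta Q+C_\delta\Lambda).
\]
The choice $\delta=1/(32N)$ gives $Q\lesssim\Lambda$. Finitely many admissible balls of radius $1/8$ cover $B_{3/4}$. Hence $\|\na^2u\|_{L^2(B_{3/4})}\lesssim\Lambda$, and \eqref{eq:almost} yields \eqref{eq:W3}.
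\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
On balls we have $W^{3,p_1}\subset W^{2,p_2}\subset W^{1,p_3}\subset C^{0,\alpha}$, because $\alpha=1-4/p_3$. This gives the H\"older continuity.

Estimate \eqref{eq:decay} is trivial for $r>1/2$, so let $r\le1/2$. Subtracting a constant, we may assume that $u$ has mean zero on $B_1$. Since $\frac14=\frac\alpha4+\frac1{p_3}$ and $\frac12=\frac\alpha4+\frac1{p_2}$, H\"older's inequality, \eqref{eq:W3} and Poincar\'e's inequality give
\begin{align*}
\|\na u\|_{L^{4,2}(B_r)}+\|\De u\|_{L^2(B_r)}
&\lesssim r^\alpha\left(\|\na u\|_{L^{p_3}(B_{1/2})}+\|\De u\|_{L^{p_2}(B_{1/2})}\right)\\
&\lesssim r^\alpha\left(\|f\|_{L^p(B_1)}+\|\na u\|_{L^{4,2}(B_1)}\right).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rmk:small}
Without \eqref{eq:small}, no constant $C(p,m)$ works in \eqref{eq:decay}. The function $u=e^{-|x|^2/\lambda^2}$ solves $\De^2u=F\cdot\na u$ with $F=\De^2u\,|\na u|^{-2}\na u$, and $|F|\le C_\lambda|x|^{-1}$ on $B_{10}$. For $r=\lambda$, the left side of \eqref{eq:decay} is a positive number independent of $\lambda$, while the right side is $O(\lambda^\alpha)$ as $\lambda\to0$.
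\end{remark}

\subsection{The $W^{4,p}$ estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
By part (i), locally $\na^3u\in L^{p_1}$, $\na^2u\in L^{p_2}$ and $\na u\in L^{p_3}$. Expanding \eqref{eq:schr} by the Leibniz rule gives
\[
\begin{aligned}
|\De^2u|\lesssim{}&|V||\na^3u|+(|\na V|+|w|+|\om|)|\na^2u|\\
&+(|\na^2V|+|\na E|+|F|)|\na u|+|f|.
\end{aligned}
\]
The three coefficients lie in $L^4$, $L^2$ and $L^{4/3}$, respectively, so every product lies in $L^p_{\loc}$. (By mollification, this also justifies the Leibniz rule.) Applying \eqref{eq:interior} to $\De u$ and then to $u$, we get $u\in W^{4,p}_{\loc}(B_{10})$.

Under \eqref{eq:small}, we use \eqref{eq:W3}, rescaled, on finitely many balls $B_{1/4}(x)$ with $x\in B_{3/4}$. This gives $\|u\|_{W^{3,p_1}(B_{3/4})}\lesssim\Lambda$. Hence $\|\De^2u\|_{L^p(B_{3/4})}\lesssim(1+H)\Lambda$, and \eqref{eq:W4} follows from \eqref{eq:interior}.
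\end{proof}

We end with the examples announced in Remark \ref{rmk:compare}(a). In both of them $V$, $F$ and $f$ vanish, and \eqref{eq:small} holds if $\lambda\in(0,1/2)$ is small.

\begin{example}\label{ex:W4}
(a) \emph{A hypothesis on $\om$ is needed.} Let $m=2$, $w=0$, $t=\max\{x_1,0\}$, and
\[
\om=\lambda\mathbf 1_{\{x_1>0\}}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad u=\Big(x_1,\frac{\lambda t^3}6\Big).
\]
Let $\sigma$ be the surface measure on $\{x_1=0\}$. Then $\dv(\om\na u)=(-\lambda^2t,\lambda\sigma)$ and $\om\De u=(-\lambda^2t,0)$. Therefore
\[
\na\om\cdot\na u=(0,\lambda\sigma)=\De^2u.
\]
So $u$ is a weak solution of \eqref{eq:LR} with smooth $V$ and $w$, but $u\notin W^{4,1}(B_{1/2})$.

(b) \emph{The constant must depend on $H$.} Let $m=1$, $\om=0$, $u_n=x_1+\lambda n^{-3}\sin nx_1$ and $w_n=\partial_1^3u_n/\partial_1u_n$. Then $w_n$ is smooth, $|w_n|\le2\lambda$, and $\De^2u_n=\dv(w_n\na u_n)$. The norms $\|u_n\|_{L^1(B_1)}$ are bounded, whereas $\|\na^4u_n\|_{L^p(B_{1/2})}\to\infty$.
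\end{example}

\end{document}
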